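\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}

\title[Bergman kernels over an arbitrary base]{Bergman kernels on degenerations over an arbitrary base}
\author{Claude}
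\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fiberwise Bergman kernel of a proper equidimensional family over a normal base of any dimension, allowing non-reduced fibers and non-flat morphisms. We give a necessary and sufficient condition for continuity, show that it fails along an analytic set of codimension at least two, and construct the minimal modification of the base that removes this set. Away from this set we find the optimal H\"older exponent in terms of the multiplicity of the fiber. For high powers of a relatively ample line bundle, continuity holds exactly when a finite base change makes the family flat with reduced fibers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Tian \cite{tia90}, Bergman kernels have been a basic link between Hermitian metrics and linear systems. Their asymptotics have been studied on normal K\"ahler spaces by Coman--Ma--Marinescu \cite{cmm17} and along holomorphic submersions by Ma--Zhang \cite{mz22}. For domains in $\IC^n$, the regularity of the kernel in a parameter is treated in \cite{che16,mx26}.

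The closest earlier work is that of Wang--Zhou \cite{wz23}, who allow the underlying compact space to degenerate. For a family over a Riemann surface they define a Bergman kernel on the non-reduced fibers, and they prove that the resulting function on the total space is continuous if and only if $h^0$ is constant along the family \cite[Theorem 1.1]{wz23}. Over a base of higher dimension, their theorem requires the family to be flat with all fibers reduced. It gives no modulus of continuity. In this article we treat non-reduced fibers over an arbitrary normal base, and we find the optimal H\"older exponent. The criterion has to change: for the conics $z^2=ax^2+by^2$, $h^0$ is constant, but the kernel of the general fibers has no continuous extension (Example \ref{conics}).

Our setting is as follows. A \emph{family} is a proper surjective holomorphic map $\pi:\CX\to B$ of normal complex spaces, with $B$ connected and $\CX$ pure-dimensional, all of whose fibers have dimension $n=\dim\CX-\dim B$. We write $X_t$ for the reduced fiber over $t$. Let $(\CL,h)$ be a line bundle on $\CX$ with a continuous Hermitian metric, and let $\omega$ be a continuous $2$-form restricting to a Hermitian form on each $X_t$. Let $N\geq1$ be the dimension of $H^0(X_t,\CL)$ for general $t$.

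For $b\in B$, consider the sections of $\CL$ defined near the fiber over $b$ after a finite base change and normalization. Let $r(b)\le N$ be the largest number of such sections that are linearly independent on the reduced fiber. They define the \emph{fiberwise Bergman kernel} $\rho$ on $X_b$ (Definition \ref{defrho}). On a general fiber, $\rho$ is the usual Bergman kernel function, that is, the diagonal of the reproducing kernel $K(x,y)$. We regard $K$ as defined on a dense open subset of the normalization $\CX^{(2)}$ of $\CX\times_B\CX$.

\begin{thm}\label{main}
The function $\rho$ is lower semicontinuous on $\CX$. For $b\in B$, the following are equivalent:
\begin{enumerate}
\item $r(b)=N$.
\item $\rho$ is continuous at every point of $X_b$.
\item The kernel $K$ of the general fibers has a limit at every point of $\CX^{(2)}$ over $b$.
\end{enumerate}
The set $\Sigma(\CL)\subset B$ where these conditions fail is a closed analytic subset of codimension at least two. It does not depend on $h$ or $\omega$.
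\end{thm}

\begin{rmk}
Over a Riemann surface $\Sigma(\CL)$ is empty, so $\rho$ is continuous with no assumption on $h^0$. If $h^0$ is constant, $\rho$ is the kernel of \cite{wz23}, since both are continuous and they agree on general fibers. If $h^0$ jumps, the kernel of \cite{wz23} also counts sections that do not extend, and ours does not. For a flat family with reduced fibers and constant $h^0$, condition (1) holds by Grauert's theorem.
\end{rmk}

Condition (3) involves only the general fibers, so the discontinuity along $\Sigma(\CL)$ cannot be removed by another definition of $K$ on special fibers. If $X_b$ is irreducible of multiplicity one, the same is true of the diagonal alone (Proposition \ref{diagonal}). For multiple fibers, $K$ cannot be replaced by its diagonal in (3), as Example \ref{dihedral} shows.

There is a canonical way to remove the discontinuity. Call $g:S\to B$ \emph{dominant} if $S$ is normal and connected and $g$ has generic rank $\dim B$. Let $\CX_S$ be the normalization of $(\CX\times_BS)_{\rm red}$.

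\begin{thm}\label{modification}
There is a proper modification $\widehat B\to B$, with $\widehat B$ normal and independent of $h$ and $\omega$, having the following property. For a dominant map $g:S\to B$, the fiberwise Bergman kernel of $\CX_S\to S$ is continuous if and only if $g$ factors through $\widehat B$. The map $\widehat B\to B$ is an isomorphism exactly over $B\setminus\Sigma(\CL)$.
\end{thm}

We turn to regularity. Write the fiber over $b$ as a cycle $\sum m_jY_j$, and put
$$\nu(b)=\max_{x\in X_b}\sum_j m_j\mult_xY_j .$$
Distances and H\"older classes on $\CX$ refer to local embeddings in Euclidean space.

\begin{thm}\label{holder}
Suppose that $h$ and $\omega$ are of class $C^\alpha$, where $0<\alpha\le1$. Let $b\notin\Sigma(\CL)$ and $\nu=\nu(b)$.
\begin{enumerate}
\item For every holomorphic map $\gamma$ from a complex manifold to $\CX$, the function $\rho\circ\gamma$ is of class $C^{\alpha/\nu}$ near $\gamma^{-1}(X_b)$. In particular $\rho$ is $C^{\alpha/\nu}$ near every point of $X_b$ at which $\CX$ is smooth.
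\item For every $x\in X_b$ we have $|\rho(y)-\rho(x)|\le C_x|y-x|^{\alpha/\nu}$ for $y$ near $x$.
\item Near $X_b$, $\rho$ is of class $C^{c\alpha/\nu}$, where $c>0$ depends only on the space $\CX$ near $X_b$.
\end{enumerate}
The exponent in {\rm(1)} and {\rm(2)} is optimal for every $\alpha$ and $\nu$, even when $B$ is a curve.
\end{thm}

The exponent depends neither on $\CL$ nor on the degree of the base change needed to define $\rho$. For example, on a smooth relatively minimal elliptic surface without multiple fibers, Kodaira's list gives $\nu\le11$, so $\rho\in C^{\alpha/11}$ for every line bundle. We do not know whether $c=1$ is allowed in (3) when $\CX$ is singular.

For relatively ample line bundles, the criterion becomes a property of $\pi$ alone.

\begin{thm}\label{ample}
Let $\CL$ be $\pi$-ample and $b\in B$. There is $m_0$ such that, for each $m\ge m_0$, the following are equivalent:
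\begin{enumerate}
\item The fiberwise Bergman kernel of $\CL^m$ is continuous at every point of $X_b$.
\item There is a finite surjective map of normal germs $(S,o)\to(B,b)$ such that $\CX_S\to S$ is flat with reduced fibers.
\end{enumerate}
\end{thm}

Several ideas come from earlier work. Combining King's theorem \cite{kin71} with a continuous Gram matrix is the method of \cite{wz23}. Normalizing after a base change is the device behind the reduced fiber theorem \cite{blr95} and the branchvarieties of Alexeev--Knutson \cite{ak10}, where degenerating conics are the first example. Determinants of sections, and Lagrange sections at Fekete points, are standard in pluripotential theory \cite{bb10,bbw11}. Theorem \ref{ample} is in the spirit of the Hilbert polynomial criteria for simultaneous normalization \cite{cl06,kol11}. For fiber integrals of smooth forms over a curve, Barlet \cite{bar82} gives full asymptotic expansions.

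Section \ref{sec2} defines the kernel. Theorems \ref{main} and \ref{modification} are proved in Section \ref{sec3}, and the estimates of Theorem \ref{holder} in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{ample} and the examples, including the one showing optimality.

\section{Fiberwise Bergman kernels}\label{sec2}

In this section we define $\rho$ and prove the easier parts of Theorem \ref{main}. We only use that $\omega$ is Hermitian on a dense open subset of each fiber, a property preserved by base change. We write $f\asymp f'$ if $C^{-1}f\le f'\le Cf$ for a constant $C>0$.

A \emph{branched covering} is a finite open surjection from a reduced space onto a connected normal space. Its fibers, counted with multiplicity, have constant cardinality. Symmetric polynomials in the values of a holomorphic function on the fibers are holomorphic on the target. We also use freely that a locally bounded meromorphic function on a normal space is holomorphic. See \cite{gr84}.

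Since $\pi$ is equidimensional and $B$ is locally irreducible, $\pi$ is open. Let $Y_j$ be the irreducible components of $X_t$. The multiplicity $m_j$ is the local degree of $(w,\pi):\CX\to\IC^n\times B$ at a general point of $Y_j$, where $w$ restricts to local coordinates on $Y_j$. The measure $\mu_t=\sum_jm_j\,\omega^n|_{Y_j}$ has support $X_t$.

\begin{thm}[{King \cite[Theorem 3.3.2]{kin71}}]\label{king}
For every continuous function $f$ on $\CX$, the function $t\mapsto\int f\,d\mu_t$ is continuous on $B$.
\end{thm}

By generic flatness, generic normality of fibers and Grauert's theorem \cite{bs76,man82}, there is a dense Zariski open set $B^\circ\subset B$ over which $\pi$ is flat with normal fibers and $\pi_*\CL$ is locally free with fibers $H^0(X_t,\CL)$. The \emph{general fibers} are those over $B^\circ$. On them
$$K(x,y)=\sum_{i=1}^N s_i(x)\otimes\overline{s_i(y)},$$
where $\{s_i\}$ is an orthonormal basis of $H^0(X_t,\CL)$ in $L^2(h,\mu_t)$.

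Let $g:S\to B$ be dominant. Openness is preserved by base change, so every component of $\CX\times_BS$ dominates $S$, and $\pi_S:\CX_S\to S$ is a family. Over $g^{-1}(B^\circ)$ it is the ordinary fiber product. We pull back $\CL,h,\omega$ by the projection $q:\CX_S\to\CX$ and keep their names. Theorem \ref{king} and density give
\begin{equation}\label{push}
q_*\mu_s=\mu_{g(s)}\qquad(s\in S).
\end{equation}
In the same way, the normalization $\CX^{(k)}$ of the $k$-fold fiber power of $\CX$ is a family over $B$.

A \emph{cover} of $(B,b)$ is a finite surjective map of normal germs $g:(S,o)\to(B,b)$. Any two covers are dominated by a Galois cover. If $S$ is Galois with group $G$, then $\CX_S/G\to\CX$ is finite and bimeromorphic near $X_b$, and hence an isomorphism. For a cover $S$, let $F_S$ be the reduced fiber of $\pi_S$ over $o$, and set
$$E_S=(\pi_{S*}\CL)_o,\qquad V_S={\rm Im}\big(E_S\to H^0(F_S,\CL)\big).$$
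We give $V_S$ the inner product of $L^2(h,\mu_o)$. By \eqref{push}, a map of covers $S'\to S$ induces an isometric embedding $V_S\to V_{S'}$.

\begin{lem}\label{gram}
Suppose that $e_1,\dots,e_k\in E_S$ are linearly independent on $F_S$. Then their Gram matrix $\Gamma(s)$ in $L^2(h,\mu_s)$ is continuous and positive definite near $o$, and $k\le N$. If $k=N$, they form a basis of the $\CO_{S,o}$-module $E_S$.
\end{lem}

\begin{proof}
The first assertion follows from Theorem \ref{king}, and restriction to a general fiber gives $k\le N$. Let $k=N$ and $e\in E_S$. Over $g^{-1}(B^\circ)$ we have $e=\sum a_ie_i$ with $a_i$ holomorphic. The $a_i$ are obtained by applying $\Gamma^{-1}$ to the inner products of $e$ with the $e_j$. So they are bounded, and they extend holomorphically.
\end{proof}

\begin{defi}\label{defrho}
Put $r(b)=\max_S\dim V_S$, and choose a Galois cover attaining the maximum. The function $\sup\{|e(y)|_h^2: e\in V_S,\ \|e\|=1\}$ on $F_S$ is Galois invariant, so it descends to $X_b$. The resulting function is the \emph{fiberwise Bergman kernel} $\rho$ on $X_b$.
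\end{defi}

Passing to a common Galois cover shows that $\rho$ is well defined. It also shows that, for any cover $S$, the kernel function of $V_S$ is at most $\rho\circ q$, with equality if $\dim V_S=r(b)$. Thus $\rho$ is the usual kernel function over $B^\circ$, and
\begin{equation}\label{mass}
\int\rho\,d\mu_b=r(b)\qquad(b\in B).
\end{equation}

\begin{prop}\label{easy}
The function $\rho$ is lower semicontinuous. In Theorem \ref{main}, $(1)\Leftrightarrow(2)$ and $(1)\Rightarrow(3)$.
\end{prop}

\begin{proof}
Take a Galois cover $S$ with $\dim V_S=r(b)$, and lift a basis of $V_S$ to $e_1,\dots,e_{r(b)}\in E_S$. By Lemma \ref{gram}, the fiberwise kernel function $\rho^e$ of their span is continuous near $F_S$. For $s$ near $o$, the germ $(S,s)$ is a cover of $(B,g(s))$. Hence $\rho^e\le\rho\circ q$, with equality on $F_S$. Since $q$ is proper and surjective, $\rho$ is lower semicontinuous at the points of $X_b$.

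If $r(b)=N$, then $\rho^e=\rho\circ q$ near $F_S$, which gives (2). The formula expressing $K$ through the $e_i$ and $\Gamma^{-1}$ also extends $K$ continuously to $(\CX^{(2)})_S$. This extension is Galois invariant by density, so it descends to $\CX^{(2)}$. This gives (3).

Assume (2), and extend $\rho|_{X_b}$ to a continuous function $f$ on $\CX$. By properness, $\sup_{X_t}|\rho-f|\to0$ as $t\to b$. Theorem \ref{king} and \eqref{mass} give $r(t)\to r(b)$, so $r(b)=N$.
\end{proof}

\section{The continuity of fiberwise Bergman kernels}\label{sec3}

We will show that the size of one determinant controls the continuity of the kernel. Fix $b\in B$ and a connected Stein neighborhood $U$. Choose $s_1,\dots,s_N\in H^0(\pi^{-1}(U),\CL)$ forming a basis on the fibers over a dense Zariski open subset $U^\circ\subset U\cap B^\circ$. Let $\pi_Z:Z\to U$ be the restriction of $\CX^{(N)}$. Define
$$\delta(x_1,\dots,x_N)=\det\big(s_i(x_j)\big),\qquad M(t)=\max_{Z_t}|\delta|_h .$$
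Thus $\delta$ is a holomorphic section of a line bundle on $Z$. The function $M$ is continuous, because $\pi_Z$ is proper and open, and it is positive on $U^\circ$.

Over $B^\circ$ put $u=\det(K(x_i,x_j))$, regarded as a function by means of $h$. If $\Gamma$ is the Gram matrix of the $s_i$, expansion of the determinants gives
\begin{equation}\label{u}
u=\frac{|\delta|_h^2}{\det\Gamma(t)}\quad\text{over }U^\circ,\qquad \int u\,d\mu_t^{\otimes N}=N!\quad(t\in B^\circ).
\end{equation}

\begin{lem}\label{lagrange}
Let $z_0\in Z_{t_0}$. If $|\delta|_h\ge cM\circ\pi_Z$ near $z_0$ for some $c>0$, then $r(t_0)=N$. This hypothesis holds if $u$ is bounded near $Z_{t_0}$ and has a positive limit at $z_0$.
\end{lem}

\begin{proof}
Choose $w:(Z,z_0)\to(\IC^{nN},0)$ such that $(w,\pi_Z)$ is finite. An irreducible component of the germ $\{w=0\}$ has dimension at least $\dim B$ and is finite over $B$. Its normalization is therefore a cover $g:(S,o)\to(B,t_0)$. It comes with maps $x_1,\dots,x_N:S\to\CX$ over $B$. These lift to sections $\hat x_j$ of $\pi_S$, because $S$ is normal and $\CX\times_BS$ is normal over $g^{-1}(B^\circ)$.

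Trivialize the bundles $x_j^*\CL$ and put $a(s)=\delta(x_1(s),\dots,x_N(s))$. By hypothesis $|a|\ge c'M\circ g$ with $c'>0$. For $y\in\CX_S$ over $s$, set
$$\ell_i(y)=a(s)^{-1}\,\delta\big(x_1(s),\dots,x_{i-1}(s),q(y),x_{i+1}(s),\dots,x_N(s)\big).$$
This is a meromorphic section of $\CL$ on $\CX_S$. It is bounded by the definition of $M$, so it is holomorphic. The matrix $(\ell_i(\hat x_j(s)))$ is the identity for general $s$, and hence for $s=o$. So the $\ell_i$ are independent on $F_S$, and $r(t_0)=N$.

For the last assertion, \eqref{u} gives $|\delta|_h^2/M(t)^2=u/\max_{Z_t}u$ over $U^\circ$. The required inequality follows there, and then everywhere near $z_0$ by continuity.
\end{proof}

\begin{lem}\label{ideal}
After shrinking $U$, there are an integer $k\geq1$ and $f_1,\dots,f_l\in\CO(U)$ such that
\begin{equation}\label{size}
M^k\asymp|f_1|+\dots+|f_l| .
\end{equation}
\end{lem}

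\begin{proof}
Let $z\in Z_b$. Choose a neighborhood $W$ of $z$ on which $\delta$ can be viewed as a function, and a branched covering $(w,\pi_Z):W\to\D^{nN}\times U'$ with $w(z)=0$. Let $\xi^d+\sum_jc_j(w,t)\xi^{d-j}$ be the characteristic polynomial of $\delta$. The maximum of $|\delta|$ on the fiber over $(w,t)$ is comparable to $\max_j|c_j(w,t)|^{1/j}$.

Let $I_j\subset\CO_{B,b}$ be the ideal generated by the Taylor coefficients of $c_j$ with respect to $w$. Finitely many coefficients $f_{ji}$ generate it. In the local ring at $(0,b)$ we have $c_j\in (I_j)+(w)^p$ for every $p$. Hence $c_j\in(I_j)$ by Krull's intersection theorem. For small $\varepsilon>0$ and $t$ near $b$, this bounds $\sup_{|w|<\varepsilon}|c_j(w,t)|$ by $C\sum_i|f_{ji}(t)|$. Cauchy's inequalities give the reverse bound. So $z$ has a neighborhood $W'$ with
$$\sup_{W'\cap Z_t}|\delta|_h\asymp\max_{j,i}|f_{ji}(t)|^{1/j}\qquad(t\text{ near }b).$$
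Finitely many such neighborhoods cover $Z_t$ for all $t$ near $b$. Take $k$ divisible by all the $j$ that occur, and use the functions $f_{ji}^{k/j}$.
\end{proof}

\begin{prop}\label{principal}
Let $f_1,\dots,f_l$ satisfy \eqref{size}, and let $\fa\subset\CO_U$ be the ideal sheaf they generate. For $t_0\in U$, we have $r(t_0)=N$ if and only if the stalk $\fa_{t_0}$ is principal.
\end{prop}

\begin{proof}
If $\fa_{t_0}=(f)$, then $M^k\asymp|f|$ near $t_0$. The section $\delta^k/f$ is bounded near $Z_{t_0}$, hence holomorphic. Its maximum on the nearby general fibers is bounded below, so it is non-zero at some $z_0\in Z_{t_0}$. Lemma \ref{lagrange} applies at $z_0$.

Conversely, let $g:S\to(B,t_0)$ be a cover with $\dim V_S=N$. Take a basis $e_i$ of $E_S$ as in Lemma \ref{gram}, write $s_i=\sum a_{ij}e_j$, and put $a=\det(a_{ij})$. The fiberwise maximum of $|\det(e_i(x_j))|_h$ is continuous and positive at $o$. Hence $M\circ g\asymp|a|$. By \eqref{size}, the functions $(f_i\circ g)/a^k$ are holomorphic, and one of them, say the first, is non-zero at $o$. Then all $f_i/f_1$ are bounded near $t_0$, so $\fa_{t_0}=(f_1)$.
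\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}, the only remaining implication is $(3)\Rightarrow(1)$. The maps $(x_i,x_j):Z\to\CX\times_B\CX$ lift to $\CX^{(2)}$, since the fiber product is normal over $B^\circ$. So (3) implies that $u$ has a limit at every point of $Z_b$. In particular $u$ is bounded near $Z_b$. The masses of the $\mu_t$ are locally bounded, so \eqref{u} shows that $\max_{Z_t}u$ is bounded below as $t\to b$. One of the limits is therefore positive, and Lemma \ref{lagrange} gives $r(b)=N$.

The definition of $r$ does not involve $h$ or $\omega$. By Proposition \ref{principal}, $\Sigma(\CL)\cap U$ is the set where the non-zero coherent ideal $\fa$ needs at least two generators. This set is analytic. It has codimension at least two, because $B$ is smooth in codimension one, and at a smooth point $\fa$ is the product of a principal ideal and an ideal with zero set of codimension at least two.
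\end{proof}

\begin{proof}[Proof of Theorem \ref{modification}]
Let $g:S\to B$ be dominant. The pullbacks of the $s_i$ form a basis on general fibers of $\pi_S$, and the associated maximum function is $M\circ g$. By Theorem \ref{main} and Proposition \ref{principal}, the kernel of $\CX_S$ is continuous over $g^{-1}(U)$ if and only if $\fa\CO_S$ is invertible. This holds if and only if $g|_{g^{-1}(U)}$ factors through the normalized blow-up of $\fa$. The universal property just obtained does not refer to the $s_i$, the $f_i$, $h$ or $\omega$. Hence these local blow-ups glue to the required $\widehat B$. They are isomorphisms exactly where $\fa$ is principal.
\end{proof}

When the fiber has no multiple component, the diagonal already detects $\Sigma(\CL)$.

\begin{prop}\label{diagonal}
Suppose that all multiplicities $m_j$ of the fiber over $b$ equal $1$. If, for every continuous metric $h$, the function $\rho|_{\pi^{-1}(B^\circ)}$ has a limit at each point of $X_b$, then $b\notin\Sigma(\CL)$. If $X_b$ is also irreducible, it suffices to assume this for one $h$.
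\end{prop}

\begin{proof}
The hypothesis bounds $\rho$, and hence $K$ and $u$, on the general fibers near $b$. Let $Y$ be the regular locus of $X_b$. Near a point of $Y$, a map $(w,\pi)$ is a branched covering of degree one, so $\CX$ is a product there. By Montel's theorem, every sequence $t\to b$ in $B^\circ$ has a subsequence along which $K$ converges locally uniformly in these charts. The limit $K_\infty$ on $Y\times Y$ is holomorphic in the first variable and antiholomorphic in the second. Let $u_\infty$ be the corresponding limit of $u$ on $Y^N$.

Since $u$ is bounded and $\mu_b(X_b\setminus Y)=0$, Theorem \ref{king} gives $u\,\mu_t^{\otimes N}\to u_\infty\,\mu_b^{\otimes N}$ weakly along the subsequence. In particular $u_\infty\not\equiv0$. By Lemma \ref{lagrange}, it is enough to show that $u_\infty$ does not depend on the subsequence.

If $Y$ is connected, $K_\infty$ is determined by its diagonal, which is the limit of $\rho$. In general, let $f$ be a real continuous function on $\CX$. Differentiating the logarithm of the Gram determinant of $he^{-\varepsilon f}$ in $\varepsilon$ gives
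$$\frac1{N!}\int e^{-\sum_if(x_i)}\,u\,d\mu_t^{\otimes N}=\exp\Big(-\int_0^1\!\!\int f\rho_{he^{-\varepsilon f}}\,d\mu_t\,d\varepsilon\Big).$$
The inner integral on the right is bounded by $N\sup_{X_t}|f|$. It converges as $t\to b$, by the hypothesis and Theorem \ref{king}. So the left side converges without passing to a subsequence. By polarization, the functions $\prod_ie^{-f(x_i)}$ span a dense subspace of the symmetric continuous functions on $X_b^N$. Hence the symmetric measure $u_\infty\mu_b^{\otimes N}$ is determined, and so is $u_\infty$.
\end{proof}

\section{H\"older continuity of fiberwise Bergman kernels}\label{sec4}

We prove the estimates of Theorem \ref{holder} in four steps. Put $\theta=\alpha/\nu$. Fix a Galois cover $S$ of $(B,b)$, with group $G$, such that $\dim V_S=N$. Estimating the whole Gram matrix on $S$ and then descending would lose a factor in the exponent. We will instead estimate only those inner products in which one section is invariant under the local monodromy.

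\medskip
{\it Step 1}. Local models. Embed a neighborhood of $x\in X_b$ in $\IC^l$. For a general linear map $p:\IC^l\to\IC^n$, the map $(p,\pi)$ is a branched covering near $x$, of degree $d=\sum m_j\mult_xY_j\le\nu$. Its normalized base change is a branched covering of $\D^n\times S$ of the same degree. Let $z_1,\dots,z_d\in\CX_S$ be the points over $(w,s)$, listed with multiplicity. In particular $q^{-1}(x)$ has at most $\nu$ points.

By averaging, lift $V_S$ to a $G$-stable subspace $V\subset E_S$. Let $\la\cdot,\cdot\ra_s$ be the inner product on $V$ given by the fiber over $s$, and let $\|\cdot\|$ be the norm at $s=o$. Then $\la\sigma e,\sigma k\ra_{\sigma s}=\la e,k\ra_s$ for $\sigma\in G$. The vectors representing evaluation at the points $y\in F_S$ span $V$. Each is fixed by the stabilizer of $y$, which has index at most $\nu$. So $V$ has a basis of vectors whose $G$-orbits have at most $\nu$ elements. We fix such a basis.

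Let $dw$ be the Euclidean volume form on $\IC^n$. The forms $p^*dw$, for general $p$, span the constant $(n,n)$-forms on $\IC^l$; see \cite[Chapter III, \S1]{dem12}. A partition of unity therefore expresses $\la e,k\ra_s$, for $s$ near $o$, as a finite sum of terms
\begin{equation}\label{model}
\int_{\D^n}\sum_{j=1}^d\varphi(q(z_j))\,e(z_j)\,\overline{k(z_j)}\,dw .
\end{equation}
Here $\varphi$ is a $C^\alpha$ function on $\IC^l$ independent of $e$ and $k$, and sections are written in a local frame of $\CL$ on $\CX$. The formula is clear on general fibers and extends by continuity. We shrink the charts so that all these functions are bounded.

\medskip
{\it Step 2}. Oscillation estimates. A \emph{test space} is a connected normal space $T$ with a branched covering $\lambda$ onto a Euclidean unit ball, such that $\lambda^{-1}(0)$ is a single point $0$ and $f-f(0)=O(|\lambda|)$ for every holomorphic germ $f$ at $0$. The sets $T_R=\{|\lambda|<R\}$ are connected. If $f$ is holomorphic on $T_R$, then
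\begin{equation}\label{schwarz}
|f-f(0)|\le2\,\frac{|\lambda|}{R}\,\sup_{T_R}|f| .
\end{equation}
To see this, apply the maximum principle to $(f-f(0))/\lambda$ on the normalization of the preimage of each line through the origin.

Fix a neighborhood $W$ of a point of $X_b$, with a bounded embedding and a frame of $\CL$. We take $W$ so small that the elements of $V$ are bounded over $W$ and
\begin{equation}\label{small}
|\la e,k\ra_s-\la e,k\ra_o|\le\tfrac18\|e\|\|k\|\qquad\text{for }s\in\pi_S(q^{-1}(W)).
\end{equation}
Let $\gamma:T\to W$ be a holomorphic map from a test space. Constants in this step and the next are independent of $T$ and $\gamma$.

The group $G$ acts transitively on the fibers of the branched covering $\widetilde T=(T\times_{\CX}\CX_S)_{\rm red}\to T$. For $\zeta\in\widetilde T$, let $y(\zeta)\in\CX_S$ and $s(\zeta)\in S$ be its images. Fix $\zeta_0$ over $0$. For $0<R\le1$, let $D_R$ be the connected component of the preimage of $T_R$ that contains $\zeta_0$, and let $H_R\subset G$ be its stabilizer. Then $D_R$ maps onto $T_R$, and $H_R$-invariant holomorphic functions on $D_R$ descend to $T_R$. Moreover $H_r\subset H_R$ for $r\le R$.

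\begin{lem}\label{roots}
Let $f_1,\dots,f_d$, with $d\le\nu$, be holomorphic functions on $D_R$ that are bounded by $A$ and permuted by $H_R$. Then $\osc_{D_r}f_1\le CA(r/R)^{1/\nu}$ for $r\le R$.
\end{lem}

\begin{proof}
Take $A=1$. The coefficients of $P_\zeta(\xi)=\prod_i(\xi-f_i(\zeta))$ descend to $T_R$. By \eqref{schwarz}, $|P_{\zeta_0}(f_1(\zeta))|\le Cr/R$ on $D_r$. So the connected set $f_1(D_r)$ lies in a union of $d$ discs of radius $C(r/R)^{1/\nu}$.
\end{proof}

Applying this to the orbits of our basis vectors, we get
\begin{equation}\label{evaluation}
\osc_{D_r}e(y(\zeta))\le Cr^{1/\nu}\|e\|\qquad(e\in V).
\end{equation}

\begin{lem}\label{mixed}
Let $e,k\in V$, and suppose that $k$ is fixed by $H_R$. Then, for $r\le R$,
$$\osc_{D_r}\la e,k\ra_{s(\zeta)}\le C(r/R)^{\theta}\|e\|\|k\| .$$
\end{lem}

\begin{proof}
We may assume that $e$ is one of our basis vectors and $\|k\|=1$. It suffices to treat the integrand of \eqref{model} for fixed $w$, with constants independent of $w$. Put $\xi_j(\zeta)=(q(z_j),k(z_j))\in\IC^{l+1}$, where the $z_j$ lie over $(w,s(\zeta))$. The integrand is
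$$I(\zeta)=\sum_j\psi(\xi_j(\zeta))\,e(z_j),$$
where $\psi$ is a fixed function, of class $C^\alpha$ on bounded sets. The unordered tuple $(\xi_j(\zeta))_j$ is $H_R$-invariant. Put $a_j=\xi_j(\zeta_0)$.

For a linear form $\ell$ of norm one, apply \eqref{schwarz} to the coefficients of the polynomial with roots $\ell(\xi_j(\zeta))$. This gives $\prod_i|\ell(\xi_j(\zeta)-a_i)|\le C|\lambda|/R$ on $D_R$. Given $d$ vectors $v_i$, some such $\ell$ satisfies $|\ell(v_i)|\ge c|v_i|$ for all $i$, with $c=c(l,\nu)>0$. Indeed, for small $c$, each inequality fails only on a set of small measure in the unit sphere. Therefore
\begin{equation}\label{near}
\min_i|\xi_j(\zeta)-a_i|\le C_0(|\lambda|/R)^{1/\nu}\qquad\text{on }D_R .
\end{equation}

Set $\varepsilon=C_0(r/R)^{1/\nu}$, $\eta_i=2^i\varepsilon$ and $R_i=\min\{R,2^{i\nu}r\}$ for $i\ge0$. Let $O_i$ be the open $\eta_i$-neighborhood of $\{a_1,\dots,a_d\}$. By \eqref{near}, all $\xi_j(\zeta)$ lie in $O_i$ when $\zeta\in D_{R_i}$. For a connected component $Q$ of $O_i$, the function
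$$A_Q(\zeta)=\sum_{j:\ \xi_j(\zeta)\in Q}e(z_j)$$
is thus locally the trace of $e$ over an open and closed part of a branched covering. So it is bounded and holomorphic on $D_{R_i}$. Replacing $e$ by the elements of its $G$-orbit gives at most $\nu$ functions, and $H_{R_i}\subset H_R$ permutes them. By Lemma \ref{roots},
\begin{equation}\label{cluster}
\osc_{D_r}A_Q\le C(r/R_i)^{1/\nu}\le C(\varepsilon+\varepsilon/\eta_i).
\end{equation}

Let $m$ be the first index for which $O_m$ is connected, so that $\eta_m\le C$. For a component $Q$ of $O_i$, let $a_Q$ be the point $a_j\in Q$ of smallest index, and let $Q^+$ be the component of $O_{i+1}$ containing $Q$. Since $Q$ has diameter at most $2\nu\eta_i$, on $D_r$ we have
\begin{align*}
I&=\sum_{Q\subset O_0}\psi(a_Q)A_Q+O(\varepsilon^\alpha)\\
&=\psi(a_1)\sum_je(z_j)+\sum_{i<m}\ \sum_{Q\subset O_i}\big(\psi(a_Q)-\psi(a_{Q^+})\big)A_Q+O(\varepsilon^\alpha).
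\end{align*}
The first term has oscillation at most $C\varepsilon$, by Lemma \ref{roots} on $D_R$. Each $a_j$ ceases to be the first point of its component at most once, so the double sum has at most $\nu-1$ non-zero terms. By \eqref{cluster}, each has oscillation at most $C\eta_i^\alpha(\varepsilon+\varepsilon/\eta_i)\le C\varepsilon^\alpha$. Hence $\osc_{D_r}I\le C\varepsilon^\alpha$, as required.
\end{proof}

{\it Step 3}. Induction on scales. Define $\kappa_\zeta\in V$ by
$$e(y(\zeta))=\la e,\kappa_\zeta\ra_{s(\zeta)}\qquad\text{for all }e\in V.$$
These vectors are bounded, and $\kappa_{\sigma\zeta}=\sigma\kappa_\zeta$ for $\sigma\in G$. With $\kappa=\kappa_{\zeta_0}$, we have
\begin{equation}\label{difference}
\la e,\kappa_\zeta-\kappa\ra_{s(\zeta)}=\big[e(y(\zeta))-e(y(\zeta_0))\big]-\big[\la e,\kappa\ra_{s(\zeta)}-\la e,\kappa\ra_{s(\zeta_0)}\big].
\end{equation}
Let $\Omega_j$ be the supremum of $\|\kappa_\zeta-\kappa\|$ on $D_{2^{-j}}$, and let $k_j$ be the average of $\kappa$ over $H_{2^{-j}}$. Equivariance gives $\|k_j-\kappa\|\le\Omega_j$. Write
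$$\kappa=k_0+\sum_{i=1}^j(k_i-k_{i-1})+(\kappa-k_j).$$
The vector $k_i-k_{i-1}$ is fixed by $H_{2^{-i}}$ and has norm at most $2\Omega_{i-1}$. It vanishes unless $i$ belongs to
$$J=\{i\ge1: H_{2^{-i}}\ne H_{2^{1-i}}\},$$
a set with at most $\log_2|G|$ elements.

Insert this decomposition in the last bracket of \eqref{difference}, and take the supremum over $\|e\|=1$ and $\zeta\in D_{2^{-j}}$. Use \eqref{evaluation} for the first bracket, Lemma \ref{mixed} for $k_0$ and the $k_i-k_{i-1}$, and \eqref{small} for $\kappa-k_j$ and for the left side. We obtain
$$\tfrac78\Omega_j\le C2^{-j\theta}+C\sum_{i\in J,\ i\le j}2^{-(j-i)\theta}\Omega_{i-1}+\tfrac14\Omega_j .$$
So the numbers $b_j=2^{j\theta}\Omega_j$ satisfy $b_j\le C\big(1+\sum_{i\in J,\,i\le j}b_{i-1}\big)$. Induction over the elements of $J$ gives $b_j\le C(1+C)^{|J|}$ for all $j$.

The value of $\rho$ at $q(y(\zeta))$ is $\kappa_\zeta(y(\zeta))$ times the squared $h$-norm of the frame. The latter is $C^\alpha$, and $|\gamma-\gamma(0)|\le C|\lambda|$ by \eqref{schwarz}. The bound on $\Omega_j$ and \eqref{evaluation} now give
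\begin{equation}\label{final}
|\rho\circ\gamma-\rho(\gamma(0))|\le C|\lambda|^{\theta}\qquad\text{on }T.
\end{equation}

{\it Step 4}. Conclusion. For (1), apply \eqref{final} to coordinate balls of a fixed small radius, centered at varying points of the manifold.

For (2), embed $(\CX,x)$ in $(\IC^l,0)$. Choose a linear map to $\IC^{\dim\CX}$ whose kernel meets the tangent cone only at $0$. After rescaling, it makes a small neighborhood of $x$ a test space with $|\lambda(y)|\asymp|y-x|$. Apply \eqref{final} to the inclusion.

For (3), take a resolution $\gamma:P\to\CX$ near $X_b$ and work over a relatively compact embedded chart. The \L ojasiewicz inequality \cite{bm88} bounds the distance from $(p,p')\in P\times P$ to the zero set of the real analytic function $|\gamma(p)-\gamma(p')|^2$ by $C|\gamma(p)-\gamma(p')|^c$. The function $\rho(\gamma(p))-\rho(\gamma(p'))$ vanishes on that zero set, and it is $C^\theta$ by (1). So it is bounded by $C|\gamma(p)-\gamma(p')|^{c\theta}$. This proves (3). Optimality is shown in Example \ref{sharp}. \qed

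\section{Applications}\label{sec5}

\subsection{Relatively ample line bundles}

We use the relative Serre theorems of Grauert--Remmert \cite[Chapter IV]{bs76}: if $\CL$ is relatively ample and $\CT$ is coherent, then near a given fiber $\CT\otimes\CL^m$ is relatively generated and has no higher direct images for $m\gg0$. We write $r_m$ and $N_m$ for the numbers $r$ and $N$ attached to $\CL^m$.

\begin{proof}[Proof of Theorem \ref{ample}]
We first show that the reduced fibers $F_S$ stabilize. By \eqref{push}, the sum of the degrees of the components of $F_S$ over their images in $X_b$ is at most $\sum m_j$. Choose a cover $S_0$ maximizing this sum. For every cover $S$ dominating $S_0$, the finite surjection $F_S\to F_{S_0}$ is then bimeromorphic. So $\CO_{F_S}$ is a coherent subsheaf of the normalization of $\CO_{F_{S_0}}$. Since $F_{S_0}$ is compact, ascending chains of such subsheaves terminate. Hence there is a cover $S$ such that $F_{S'}\to F_S$ is an isomorphism for all covers $S'$ dominating $S$. Put $F=F_S$.

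For $m\gg0$, Serre vanishing shows that $E_m=(\pi_{S*}\CL^m)_o$ maps onto $H^0(F,\CL^m)$. No further cover can give more sections, so $r_m(b)=h^0(F,\CL^m)$. Thus $r_m(b)$ and $N_m$ are both polynomials in $m$ for $m\gg0$. By Theorem \ref{main}, condition (1) holds either for all large $m$ or for no large $m$. It remains to show that the first alternative is equivalent to (2).

If some cover gives a flat family with reduced fibers, then for $m\gg0$ all sections on its central fiber extend, and their number is $N_m$. Hence $r_m(b)=N_m$.

Conversely, suppose that $r_m(b)=N_m$ for all large $m$. By Lemma \ref{gram}, $E_m$ is free over $\CO_{S,o}$ and $E_m\otimes_{\CO_{S,o}}\IC\cong H^0(F,\CL^m)$. For $i=0,1$, consider the coherent sheaves $\CT_i=\Tor_i^{\CO_{S,o}}(\CO_{\CX_S},\IC)$, supported on $F$. Compute them from the first three terms of a free resolution of $\IC$. Serre vanishing for the kernels, images and homology of the resulting complex gives
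$$H^0(\CT_i\otimes\CL^m)=\Tor_i^{\CO_{S,o}}(E_m,\IC)\qquad(m\gg0).$$
It follows that $\CT_1=0$ and that the surjection $\CT_0\to\CO_F$ is an isomorphism. By the local criterion of flatness, $\pi_S$ is flat along $F$, and its scheme-theoretic fiber over $o$ is reduced. For a proper map, being flat with reduced fiber is an open condition on the base. This proves (2).
\end{proof}

\subsection{Examples}

For $\nu\ge1$, consider the flat family with smooth total space
$$\CX^\nu=\{z^\nu=ax^\nu+by^\nu\}\subset\IP^2\times\IC^2\longrightarrow\IC^2 .$$
Its fiber over the origin is the line $z=0$ with multiplicity $\nu$.

\begin{exa}[Constant $h^0$ is not enough]\label{conics}
Take $\CX=\CX^2$ and $\CL=\CO(m)$ with $m\ge1$, and any $h$ and $\omega$. Every scheme-theoretic fiber has $h^0=2m+1$. Make the base change $(a,b)=(\tau^2a',\tau^2b')$ with $(a',b')\ne0$. The normalization is the family of reduced conics $w^2=a'x^2+b'y^2$, where $z=\tau w$. Its kernel is continuous by Theorem \ref{main}.

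Over $\tau=0$, the metric and the form are pulled back from the line, so the sections even in $w$ are orthogonal to those odd in $w$. By \eqref{push}, the contribution of the even sections does not depend on $(a',b')$. The contribution of the odd sections vanishes over $[1:0:0]$ if and only if $a'=0$. Hence the kernel function of the general fibers has no limit at $([1:0:0],0)\in\CX$.
\end{exa}

\begin{exa}[The exponent is optimal]\label{sharp}
On $\CX^\nu$, take the trivial line bundle, so that $N=1$ and $\Sigma(\CL)=\varnothing$. Let $\omega$ be the Fubini--Study form giving lines area one. Let
$$|1|_h^2=1+\varphi,\qquad\varphi=|z|^\alpha(|x|^2+|y|^2+|z|^2)^{-\alpha/2}.$$
This metric is $C^\alpha$. Choose $\zeta$ with $\zeta^\nu=-1$, and put $\gamma(t)=([1:\zeta:0],(t,t))$. On the fiber over $(t,t)$ we have $|z|^\alpha=|t|^{\alpha/\nu}|x^\nu+y^\nu|^{\alpha/\nu}$. Theorem \ref{king} gives a constant $c>0$ with
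$$\rho(\gamma(t))^{-1}=\nu+\int\varphi\,d\mu_{(t,t)}=\nu+(c+o(1))|t|^{\alpha/\nu}.$$
Since $|\gamma(t)-\gamma(0)|\asymp|t|$, no larger exponent is possible in (1) or (2) of Theorem \ref{holder}. The restriction of $\CX^\nu$ to the line $a=b$ is a hypersurface with at most isolated singularities, hence normal. It gives the same conclusion over a curve.
\end{exa}

\begin{exa}[The diagonal can miss $\Sigma(\CL)$]\label{dihedral}
Let $\CL=\CO(1)$ on
$$\CX=\{zw=ax^2+a^2y^2,\ \ z^3+w^3=bx^3\}\subset\IP^3\times\IC^2\longrightarrow\IC^2 .$$
The fibers are complete intersection curves, so the family is flat and $h^0=4$ is constant. The Jacobian criterion shows that $\CX$ is smooth outside the curve $\{x=z=w=a=0\}$. So $\CX$ is normal. The dihedral group of order six acts unitarily and irreducibly on $(z,w)$, with basic invariants $zw$ and $z^3+w^3$.

Make the base change $(a,b)=(\tau^2a',\tau^3b')$ with $(a',b')\neq0$. The sections $z'=z/\tau$ and $w'=w/\tau$ satisfy
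$$z'w'=a'x^2+\tau^2a'^2y^2,\qquad z'^3+w'^3=b'x^3,$$
so they are holomorphic on the normalization. Over $\tau=0$ we have $|z'|^2+|w'|^2=|\xi|^2|x|^2$, where $\xi\in\IC^2\setminus\{0\}$ has invariants $(a',b')$. There any $h$ and $\omega$ are pulled back from the line $z=w=0$, so they are invariant under the group. By Schur's lemma, $z'$ and $w'$ are orthogonal to each other and to $x,y$, and $\|z'\|^2=\|w'\|^2=\frac12|\xi|^2\|x\|^2$. Hence the kernel of the new family is continuous near $\tau=0$. On these fibers it equals
$$\rho_{\la x,y\ra}+2|x|_h^2/\|x\|^2,$$
where $\rho_{\la x,y\ra}$ is the kernel function of the span of $x,y$ in $L^2(h,\mu_0)$. This does not depend on $(a',b')$.

Every $(a,b)\neq0$ has a lift with $\max\{|a'|,|b'|\}=1$. By compactness, for all $h$ and $\omega$, the kernel function of the general fibers has a limit at every point of $X_0$. On the other hand, for the basis $x,y,z,w$ and these lifts we have $M\asymp|\tau|^2$. Thus $M^3\asymp|a|^3+|b|^2$ near the origin. The ideal $(a^3,b^2)$ is not principal, so $0\in\Sigma(\CL)$ by Proposition \ref{principal}.
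\end{exa}

\end{document}
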